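\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\MG}{\mathsf{MG}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

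\begin{document}

\title[Realization of motivic rational homotopy types]{A short proof of the realization theorem for motivic rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the comparison between the motivic and the topological rational homotopy type of a smooth variety. Sullivan \cite{S} described the rational homotopy type of a space $S$ by a commutative dg algebra $A_{PL}(S)$ of polynomial forms. For complex varieties, Morgan \cite{Mo} and Hain \cite{Ha} found mixed Hodge structures on the invariants of this algebra, which suggests that the algebra itself comes from a motive. Commutative algebras in motives suited to this purpose were introduced by Iwanari \cite{I1} and by Dan-Cohen and Schlank \cite{DS}.

Let $f:X\to\Spec k$ be smooth, separated and of finite type, where $k\subset\CC$, and let $X^t$ be the space of complex points of $X$. Iwanari's \emph{cohomological motivic algebra} is the commutative algebra $M_X=f_*\uni_X$ in the $\infty$-category $\DM(k)$ of rational motives. His theory rests on the theorem \cite[Theorem 4.3]{I1} that the singular realization $\RR$ gives a canonical equivalence of $E_\infty$-algebras
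\[
\RR(M_X)\simeq A_{PL}(X^t).
\]
We give a short proof, which produces an equivalence of functors of $X$ (Theorem~\ref{main}).

The proof in \cite{I1} has two parts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Motives over $X$ are realized as sheaves on $X^t$. The theorem that realization commutes with direct images of constructible motives then identifies $\RR(M_X)$ with the sheaf cohomology algebra of $X^t$.
\item That algebra and $A_{PL}(X^t)$ are written as limits over the nerve of a good cover. This uses a theorem of Dugger and Isaksen and a proof that $A_{PL}$ turns colimits into limits. Functoriality is checked afterwards by refining covers.
\end{enumerate}

We replace both parts. Let $\EE$ be the image of $\QQ$ under the right adjoint of $\RR$. Each of $M_X$ and $\EE$ is the direct image of a unit, so the projection formula applies to $M_X\otimes\EE$ in two ways. On global sections it gives
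\[
\RR(M_X)\xleftarrow{\ \sim\ }\Gamma(M_X\otimes\EE)\xrightarrow{\ \sim\ }\Gamma(f_*f^*\EE).
\]
The right side is the value at $X$ of the presheaf represented by $\EE$. By the definition of $\RR$, this presheaf comes from the unit of a category of sheaves on complex manifolds. The presheaf $A_{PL}$ is also a unit of that category, and a unit has only one commutative algebra structure. This finishes the proof.

Thus no relative realization is used, no cover is chosen, and no products are compared. Apart from the construction of $\DM$ and $\RR$, the only substantial motivic input is duality over the field $k$. The only topological input is that $A_{PL}$ computes sheaf cohomology \emph{as a complex}.

The ingredients have precedents. Describing a realization by an algebra in motives is the method of Cisinski and D\'eglise \cite{CD1}, \cite[Section 17]{CD2}, and Iwanari uses it for another purpose in \cite[Section 7]{I1}. The closest work is Ayoub's correspondence between Weil cohomology theories, Weil spectra and realizations \cite{A2}, where the equivalence $\EE\otimes f_*\uni_X\simeq f_*f^*\EE$ appears. We need neither that correspondence, nor the construction of a ring spectrum from a presheaf, nor a description of its modules. Lemma~\ref{proj} is a standard projection formula (see \cite{FHM}, \cite{BDS}), and the idea of Lemma~\ref{unit} is that of the sheaf-theoretic proof of de Rham's theorem. Another possible route, suggested by the introduction of \cite{I1}, is to dualize the coalgebra $M(X)$. It calls for coherent multiplicative comparisons of $f_*\uni_X$ with $M(X)^\vee$, of $\RR M(X)$ with singular chains, and of singular cochains with $A_{PL}$. We use none of these.

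\vspace{2mm}

\emph{Consequences.} The proof of the realization theorem occupies Sections~\ref{motsec} and~\ref{realsec}. The last two sections derive its principal applications in \cite{I1}: the action of the motivic Galois group on homotopy groups, and the realization of the cotangent motive. There a single minimal model takes the place of the arguments with affine stacks, Postnikov towers and the Hochschild--Kostant--Rosenberg theorem. We take definitions from \cite{I1}, but none of its results.

\section{Notation and Convention}

\subsection{}
We use $\infty$-categories as in \cite{HA}, and all coefficients are rational. A \emph{tensor category} is a stable presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. A \emph{tensor functor} is a symmetric monoidal functor that preserves colimits. Its right adjoint is lax symmetric monoidal, and the two induce an adjunction on commutative algebras \cite[7.3.2.13]{HA}. In $\CAlg(\mathcal{C})$ the unit is initial, the coproduct is $\otimes$, and equivalences are detected in $\mathcal{C}$.

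We write $\DD(\QQ)$ for the derived $\infty$-category of $\QQ$ and put $\CAlg_\QQ=\CAlg(\DD(\QQ))$. The latter is obtained from commutative dg algebras by inverting quasi-isomorphisms \cite[7.1.4.11]{HA}.

\subsection{}
Fix $k\subset\CC$. Let $\Sm_X$ be the category of smooth separated $X$-schemes of finite type. For $X\in\Sm_k$ the structure morphism is always called $f$, and $\DM(X)$ is the tensor category of Voevodsky motives over $X$. Give $\PP(X)=\Fun(\Sm_X^{op},\DD(\QQ))$ the pointwise tensor product, so that its commutative algebras are the functors $\Sm_X^{op}\to\CAlg_\QQ$. We use two facts about motives.

\begin{enumerate}
\item[(M1)] By construction there are tensor functors $\sigma_X:\PP(X)\to\DM(X)$, natural for pullback in $X$, which take the presheaf freely generated by $U$ to the motive of $U$. They commute with the left adjoints $f_\sharp$ of $f^*$: the exchange morphism $f_\sharp\sigma_X\to\sigma_kf_\sharp$ is invertible \cite[Sections 10 and 11.1]{CD2}.
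\item[(M2)] The unit of $\DM(X)$ is compact. The objects $M(U)(n)[m]$, for $U\in\Sm_k$ and $m,n\in\mathbb{Z}$, are compact and generate $\DM(k)$ under colimits \cite[Section 11.1]{CD2}. They are dualizable \cite[Theorem 4.3.7]{V}.
\end{enumerate}

Let $\omega_X$ be the right adjoint of $\sigma_X$. We abbreviate $\sigma=\sigma_k$ and $\omega=\omega_k$, and put $\Gamma(N)=(\omega N)(\Spec k)$.

\subsection{}\label{nat}
\emph{Naturality in $X$.} Given a functor from $\Sm_k^{op}$ to presentable $\infty$-categories and left adjoints, consider all sections of its coCartesian fibration. A natural transformation of such functors induces a left adjoint between the $\infty$-categories of sections, and the right adjoint is computed separately at each $X$ \cite[7.3.2.6]{HA}. Applied to $f^*$, this is what makes $X\mapsto f_*f^*B$ a functor for $B\in\CAlg(\DM(k))$. The case $B=\uni_k$ is the functor $X\mapsto M_X$ of \cite{I1}.

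All units, counits and exchange morphisms for $(f^*,f_*)$ and $(\sigma_X,\omega_X)$ are formed in these $\infty$-categories of sections. They are therefore natural in $X$, and their invertibility can be tested on one $X$ at a time.

\section{Two lemmas on motivic algebras}\label{motsec}

\subsection{}
The first lemma will be applied both to $f^*$ and to the realization.

\begin{Lemma}\label{proj}
Let $F:\DM(k)\to\mathcal{D}$ be a tensor functor with right adjoint $G$, and suppose that the unit $\uni$ of $\mathcal{D}$ is compact. For $B\in\CAlg(\DM(k))$, the morphisms $B\to GF(B)$ and $G(\uni)\to GF(B)$ induce an equivalence of commutative algebras
\[
B\otimes G(\uni)\xrightarrow{\ \sim\ }GF(B).
\]
\end{Lemma}

\begin{proof}
The underlying morphism is the case $N=B$ of the natural morphism
\[
p_N:N\otimes G(\uni)\to GF(N)\otimes G(\uni)\to GF(N),\qquad N\in\DM(k).
\]
If $N$ is dualizable, then $p_N$ is invertible, because $\Map(P,p_N)$ is for every $P$ the composite
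\begin{align*}
\Map(P,N\otimes G(\uni))&\simeq\Map(P\otimes N^\vee,G(\uni))\\
&\simeq\Map(F(P)\otimes F(N)^\vee,\uni)\simeq\Map(P,GF(N)).
\end{align*}
The functor $F$ takes the compact generators in (M2) to dualizable objects, and these are compact since $\uni$ is. Hence $G$ preserves coproducts and, being exact, all colimits. The objects $N$ for which $p_N$ is invertible are thus closed under colimits, and they include the generators.
\end{proof}

\subsection{}
The second lemma says that the two meanings of ``sections of $B$ over $X$'' agree.

\begin{Lemma}\label{sections}
For $B\in\CAlg(\DM(k))$ there is an equivalence $\Gamma(f_*f^*B)\simeq(\omega B)(X)$ in $\CAlg_\QQ$, natural in $X$.
\end{Lemma}

\begin{proof}
The equivalence of tensor functors $\sigma_Xf^*\simeq f^*\sigma$ gives, on commutative algebras, an equivalence of right adjoints $f_*\omega_X\simeq\omega f_*$ and an exchange morphism $f^*\omega\to\omega_Xf^*$. On underlying objects the latter corresponds, by passage to left adjoints, to $f_\sharp\sigma_X\to\sigma f_\sharp$. So it is invertible by (M1), and
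\[
\omega f_*f^*B\simeq f_*\omega_Xf^*B\simeq f_*f^*\omega B.
\]
On presheaves, $f^*$ is composition with $(U\to X)\mapsto U$, and $f_*$ is composition with $V\mapsto(X\times V\to X)$. These formulas also hold with $X$ varying, since a section of $X\mapsto\CAlg(\PP(X))$ is a presheaf of algebras on the category of smooth morphisms $U\to X$ in $\Sm_k$. Thus the right side is the functor $(X,V)\mapsto(\omega B)(X\times V)$. Take $V=\Spec k$.
\end{proof}

\section{The realization theorem}\label{realsec}

\subsection{}
We recall the singular realization used in \cite{I1}; see \cite{A1} and \cite[17.1.7]{CD2}. Let $\An$ be the category of second countable complex manifolds, and give $\PP^{\an}=\Fun(\An^{op},\DD(\QQ))$ the pointwise tensor product. Call a complex of presheaves $P$ \emph{local} if, for every $U\in\An$,
\begin{enumerate}
\item[(a)] the map from $P(U)$ to the hypercohomology complex on $U$ of the associated complex of sheaves is an equivalence;
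\item[(b)] $P(U)\to P(U\times\mathbb{D})$ is an equivalence, where $\mathbb{D}$ is the open disc.
\end{enumerate}
The local objects form a tensor category $\mathcal{A}$. The left adjoint $L$ of the inclusion $\iota:\mathcal{A}\to\PP^{\an}$ is a tensor functor and inverts stalkwise quasi-isomorphisms. Applying $L$ to constant presheaves gives an equivalence $\DD(\QQ)\simeq\mathcal{A}$ \cite[Th\'eor\`eme 1.8]{A1}. Its inverse is its right adjoint, evaluation at the point. We identify $\mathcal{A}$ with $\DD(\QQ)$ in this way.

Let $\an^*:\PP^{\an}\to\PP(k)$ be restriction along $X\mapsto X^t$. Its left adjoint $\an_!$ is a tensor functor because $X\mapsto X^t$ preserves finite products. The realization $\RR:\DM(k)\to\mathcal{A}$ is constructed by extending $L\,\an_!$ to Beilinson motives, which agree with $\DM(k)$ \cite[16.1.4]{CD2}. All we retain is that $\RR$ is a tensor functor and that $\RR\sigma\simeq L\,\an_!$ as tensor functors. If $\GG$ is the right adjoint of $\RR$, this gives an equivalence
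\begin{equation}\label{adj}
\omega\,\GG\simeq\an^*\iota
\end{equation}
of functors on commutative algebras. Evaluation at $\Spec k$ shows that $\Gamma\GG\simeq\mathrm{id}$ on $\CAlg_\QQ$. We put $\EE=\GG(\uni)$.

\begin{Theorem}\label{main}
There is a canonical equivalence
\[
\RR(M_X)\simeq A_{PL}(X^t)
\]
of functors $\Sm_k^{op}\to\CAlg_\QQ$.
\end{Theorem}

\subsection{}
We need two classical facts about the complex $C^*(U)$ of rational singular cochains.
\begin{enumerate}
\item[(T1)] The complexes $A_{PL}(U)$ and $C^*(U)$ are joined by quasi-isomorphisms natural in $U$ \cite[Theorem 10.9]{FHT}.
\item[(T2)] On a manifold $U$, the sheaves $\mathcal{C}^n$ associated to the presheaves $C^n$ are fine, and $C^*(U)\to\mathcal{C}^*(U)$ is a quasi-isomorphism \cite[5.31, 5.32]{W}.
\end{enumerate}

\begin{Lemma}\label{unit}
There is a canonical equivalence $\omega\EE\simeq\an^*A_{PL}$ in $\CAlg(\PP(k))$.
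\end{Lemma}

\begin{proof}
As a presheaf of commutative dg algebras on $\An$, $A_{PL}$ is an object of $\CAlg(\PP^{\an})$. Its unit $\QQ\to A_{PL}$ and the adjunction $(L,\iota)$ give morphisms of commutative algebras
\[
\iota L(\QQ)\longrightarrow\iota L(A_{PL})\longleftarrow A_{PL}.
\]
By (T1), $\QQ\to A_{PL}(U)$ is a quasi-isomorphism when $U$ is a ball. So $\QQ\to A_{PL}$ is a stalkwise quasi-isomorphism, and the first arrow is invertible. The presheaf $C^*$ satisfies (a) by (T2), and (b) by homotopy invariance. Hence $A_{PL}$ is local by (T1), and the second arrow is invertible. Since $L(\QQ)$ is the unit of $\mathcal{A}$, the claim follows from \eqref{adj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{proj} to $(F,B)=(\RR,M_X)$ and to $(F,B)=(f^*,\EE)$. We obtain equivalences of commutative algebras
\[
\GG\RR(M_X)\xleftarrow{\ \sim\ }M_X\otimes\EE\xrightarrow{\ \sim\ }f_*f^*\EE,
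\]
which are natural in $X$ by Section~\ref{nat}. Now apply $\Gamma$. By Lemmas~\ref{sections} and~\ref{unit},
\[
\RR(M_X)\simeq\Gamma\GG\RR(M_X)\simeq\Gamma(f_*f^*\EE)\simeq(\omega\EE)(X)\simeq A_{PL}(X^t).\qedhere
\]
\end{proof}

\section{Galois action on homotopy groups}

From now on $X\in\Sm_k$ is geometrically connected and $x\in X(k)$. Put $T=A_{PL}(X^t)$, augmented by $x$. By naturality in Theorem~\ref{main}, $T\to\QQ$ is the realization of $x^*:M_X\to\uni_k$.

\subsection{}\label{classical}
Choose a minimal Sullivan model $(\Lambda V,d)\to T$, where $V=V^{\ge1}$ and $dV\subset\Lambda^{\ge2}V$ \cite[Section 14]{FHT}. It is a cofibrant dg algebra. The space $X^t$ is connected and has the homotopy type of a finite complex, so classical rational homotopy theory gives the following.
\begin{enumerate}
\item[(S1)] The acyclic closure of $\Lambda V$ has fiber $(\Lambda(V[1]),0)$. Hence the derived tensor product $\QQ\otimes_T\QQ$ is the free augmented algebra on $V[1]$ \cite[Chapter 3]{FHT2}.
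\item[(S2)] The group scheme $\Spec H^0(\QQ\otimes_T\QQ)$ is the pro-unipotent completion of $\pi_1(X^t,x)$. This is the rational form of Chen's theorem \cite{Ch}, \cite{Ha}, \cite{Ol}.
\item[(S3)] If $X^t$ is nilpotent and $n\ge2$, then $\pi_n(X^t,x)$ is finitely generated and $V^n\cong\Hom(\pi_n(X^t,x),\QQ)$ \cite{S}, \cite{BG}.
\end{enumerate}

\subsection{}
The \emph{derived motivic Galois group} $\MG$ sends $A\in\CAlg_\QQ$ to the automorphism group of the tensor functor $\RR\otimes A:\DM(k)\to\Mod_A$. It is a derived affine group scheme $\Spec H$ \cite{I2}.

For $C\in\CAlg_\QQ$, choose a cofibrant dg model and let $\tau C$ be its quotient by the dg ideal generated by the elements of negative degree. Put $h(C)=H^0(\tau C)$. The functor $\tau$ is left Quillen with values in non-negatively graded algebras, and on these $H^0$ preserves tensor products. So $h$ is a functor on the homotopy category of $\CAlg_\QQ$ which preserves finite coproducts. For an ordinary algebra $A$ there is a map
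\begin{equation}\label{points}
\pi_0\Map(C,A)\longrightarrow\Hom(h(C),A),
\end{equation}
natural in $C$ and $A$. The \emph{motivic Galois group} is $MG=\Spec h(H)$.

Put $T_0=T$ and $T_n=\QQ\otimes_{T_{n-1}}\QQ$. For $n\ge1$ the functor $\Map(T_n,-)=\Omega^n\Map(T,-)$ is group valued, so $U_n=\Spec h(T_n)$ is an affine group scheme. By Theorem~\ref{main} it is the group denoted $\overline{G}^{(n)}(X,x)$ in \cite{I1}. The next statement recovers \cite[5.6 and 5.16--5.18]{I1}. Its first two parts follow the construction given there, phrased through Yoneda's lemma.

\begin{Theorem}\label{galois}
The following hold.
\begin{enumerate}
\item $\MG$ acts canonically on the functor $Y\mapsto A_{PL}(Y^t)$ on $\Sm_k^{op}$.
\item $MG$ acts on $U_n$ by group automorphisms, functorially in $(X,x)$.
\item For an ordinary algebra $A$ we have $U_n(A)=\pi_n\Map(T,A)$. The image in $MG(A)$ of $g\in\pi_0\MG(A)$ acts on this group through the automorphism $g$ of $T\otimes A$.
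\item $U_n$ is pro-unipotent. It is the pro-unipotent completion of $\pi_n(X^t,x)$ if $n=1$, and for all $n$ if $X^t$ is nilpotent.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Composition with $Y\mapsto M_Y$ is a functor
\[
\Fun^\otimes(\DM(k),\Mod_A)\to\Fun(\Sm_k^{op},\CAlg(\Mod_A)),
\]
natural in $A$. By Theorem~\ref{main} it sends $\RR\otimes A$ to $Y\mapsto A_{PL}(Y^t)\otimes A$. Pass to automorphism groups.

(2) By (1), $\MG(A)$ acts on the augmented $A$-algebra $T\otimes A$. So $\pi_0\Map(H,A)$ acts on the right on the group $\pi_0\Map(T_n,A)=\pi_n\Map(T,A)$, naturally in $A\in\CAlg_\QQ$ and in $(X,x)$. By Yoneda's lemma this is an action of the group object $\Spec H$ on the group object $\Spec T_n$ in the homotopy category of $\CAlg_\QQ^{op}$. Apply $\Spec h(-)$, which preserves finite products.

(3) The free algebra functor preserves pushouts, so (S1) gives $T_n\simeq(\Lambda(V[n]),0)$ for all $n\ge1$. Therefore
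\begin{equation}\label{sym}
h(T_n)=\Sym(V^n),
\end{equation}
and for $C=T_n$ the map \eqref{points} is the identity of $\Hom_\QQ(V^n,A)$. It respects group laws and actions, because it is natural in $C$ and both its sides turn finite coproducts into products.

(4) Since $V[1]$ lies in non-negative degrees, $h(T_1)=H^0(T_1)$, and the case $n=1$ is (S2). For $n\ge2$, the cogroup $T_n$ is the free algebra on the suspension of $V[n-1]$. Hence the group law on $U_n(A)=\Hom_\QQ(V^n,A)$ is addition. In the nilpotent case (S3) gives $U_n(A)=\pi_n(X^t,x)\otimes A$, which is the required completion.
\end{proof}

\begin{Remark}
The construction of the actions in (1) and (2), and the equivariance of \eqref{points}, use no special property of $\RR$. They apply to the realization $\RR_E$ of any mixed Weil theory, with $T=\RR_E(M_X)$ and with $\QQ$ replaced by the coefficient field.
\end{Remark}

\section{Cotangent motives}

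For a tensor category $\mathcal{C}$, let $\cot:\CAlg(\mathcal{C})_{/\uni}\to\mathcal{C}$ send $B$ to $L_B\otimes_B\uni$, where $L_B$ is the cotangent complex. This functor is $\Sigma^\infty_+$ under an identification of $\mathcal{C}$ with the stabilization of $\CAlg(\mathcal{C})_{/\uni}$, and $\cot\circ\,\Free\simeq\mathrm{id}$ for the free augmented algebra functor $\Free$ \cite[Section 7.3.4]{HA}. The \emph{cotangent motive} of $(X,x)$ is $LM_{(X,x)}=\cot(M_X)$. The following recovers \cite[Theorems 7.4 and 7.11]{I1}.

\begin{Theorem}
The complex $\RR(LM_{(X,x)})$ has no cohomology in degrees $\le0$. Its $H^1$ is the cotangent space at the origin of the pro-unipotent completion of $\pi_1(X^t,x)$. If $X^t$ is nilpotent, for instance simply connected, then
\[
H^n(\RR(LM_{(X,x)}))\cong\Hom(\pi_n(X^t,x),\QQ)\qquad(n\ge2).
\]
\end{Theorem}

\begin{proof}
By the universal property of stabilization \cite[1.4.4.5]{HA}, a colimit-preserving functor $\Phi$ from $\CAlg(\mathcal{C})_{/\uni}$ to a stable presentable $\infty$-category factors through $\cot$. Composing the factorization with $\Free$ shows that
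\[
\Phi\simeq(\Phi\circ\Free)\circ\cot.
\]
First take $\mathcal{C}=\DM(k)$ and $\Phi=\cot\circ\,\RR$. Since $\RR$ preserves free algebras, $\Phi\circ\Free\simeq\RR$. Together with Theorem~\ref{main}, this gives $\RR(LM_{(X,x)})\simeq\cot(T)$.

Next take $\mathcal{C}=\DD(\QQ)$, and let $\Phi$ be derived from the functor that sends an augmented dg algebra with augmentation ideal $I$ to $I/I^2$. That functor is left Quillen, with right adjoint $N\mapsto\QQ\oplus N$. Here $\Phi\circ\Free\simeq\mathrm{id}$, so $\Phi\simeq\cot$. Evaluating on the minimal model, we find $\cot(T)\simeq V$ with zero differential. The assertions follow from $V=V^{\ge1}$, from \eqref{sym} and Theorem~\ref{galois}(4) for $n=1$, and from (S3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} J. Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, J. Inst. Math. Jussieu 9 (2010).

\bibitem{A2} J. Ayoub, Weil cohomology theories and their motivic Hopf algebroids, arXiv:2312.11906.

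\bibitem{BDS} P. Balmer, I. Dell'Ambrogio and B. Sanders, Grothendieck--Neeman duality and the Wirthm\"uller isomorphism, Compos. Math. 152 (2016).

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, On PL de Rham theory and rational homotopy type, Mem. Amer. Math. Soc. 179 (1976).

\bibitem{Ch} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977).

\bibitem{CD1} D.-C. Cisinski and F. D\'eglise, Mixed Weil cohomologies, Adv. Math. 230 (2012).

\bibitem{CD2} D.-C. Cisinski and F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem{DS} I. Dan-Cohen and T. Schlank, Rational motivic path spaces and Kim's relative unipotent section conjecture, Rend. Sem. Mat. Univ. Padova 148 (2022).

\bibitem{FHM} H. Fausk, P. Hu and J. P. May, Isomorphisms between left and right adjoints, Theory Appl. Categ. 11 (2003).

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational homotopy theory, Graduate Texts in Math. 205, Springer, 2001.

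\bibitem{FHT2} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational homotopy theory II, World Scientific, 2015.

\bibitem{Ha} R. Hain, The de Rham homotopy theory of complex algebraic varieties I, K-Theory 1 (1987).

\bibitem{I1} I. Iwanari, Motivic rational homotopy type, Higher Structures 4 (2020), no. 2; arXiv:1707.04070. Statement numbers refer to the arXiv text.

\bibitem{I2} I. Iwanari, Tannakization in derived algebraic geometry, J. K-Theory 14 (2014).

\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{Mo} J. Morgan, The algebraic topology of smooth algebraic varieties, Publ. Math. IH\'ES 48 (1978).

\bibitem{Ol} M. Olsson, The bar construction and affine stacks, Comm. Algebra 44 (2016).

\bibitem{S} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).

\bibitem{V} V. Voevodsky, Triangulated categories of motives over a field, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

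\bibitem{W} F. Warner, Foundations of differentiable manifolds and Lie groups, Graduate Texts in Math. 94, Springer, 1983.

\end{thebibliography}

\end{document}
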